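\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\enspace}

\begin{document}
\title{Large bifurcation loops and their destruction for periodic gravity waves with two layers of constant vorticity}
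\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan, Mao and Wang found small closed branches of periodic gravity waves near a collision of two dispersion roots in a fluid with two layers of constant vorticity. We study how far from the collision these loops survive. First, let the upper layer be deep. For every value of gravity we find the order of the range of lower vorticities for which the two laminar flows are joined by waves. If the scaled thickness of the lower layer lies outside $[\frac12\log2,\frac12\log(1+\sqrt2)]$, this range is of order one and the loops reach finite amplitude. In the interior of that interval the range is exponentially short. Second, in the former case and for weak gravity, we prove that there are exact thresholds for a connection by graphs and for a connection by waves which may overhang, and we compute their limits. Between the thresholds the loops contain overhanging waves. Finally, at all depths the connection fails when the vorticity jump is small.
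\end{abstract}

\section{Introduction}

This paper concerns steady periodic gravity waves on two layers of fluid with the same density and different constant vorticities. The wavelength and the area of each layer are fixed. When the lower vorticity $\Omega_2$ is below a critical value $\Omega_2^\ast$, waves bifurcate in the fundamental mode from two laminar flows, which collide at $\Omega_2=\Omega_2^\ast$. Fan, Mao and Wang \cite[Theorems~1.3--1.5]{FMW} proved that the two branches form a small loop if $\Omega_2$ is sufficiently close to $\Omega_2^\ast$. They also showed that a global branch which returns to a laminar flow returns to the second of these flows, and they left open whether it does return. We answer this question for a deep upper layer, to the sharp order for all values of gravity and with an exact threshold for weak gravity. The loops can grow to finite amplitude and overhang. However, they never last over the whole range in which the two laminar flows exist.

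Small waves for this problem were constructed by Martin and Matioc \cite{MM}. The collision of roots is the classical resonance between a surface wave and a wave on a vorticity interface \cite{SA}. Each of the two has a nonlinear theory of its own. For the interface we refer to Pullin \cite{P} and Broadbent and Moore \cite{BM}, and for global bifurcation between rigid walls to Doak, Matthies, Sewell and Wheeler \cite{DMSW}. For one layer of constant vorticity, see Simmen and Saffman \cite{SS} and Constantin, Strauss and V\u arv\u aruc\u a \cite{CSV}. Hur and Wheeler showed that Crapper's profiles \cite{C} solve the one-layer problem without gravity \cite{HW1}, and perturbed them to obtain overhanging and touching gravity waves \cite{HW2}. Gon\c calves \cite{G} connected these waves to a laminar flow, also in large finite depth; see also \cite{CH}. We use the nondegeneracy theorem of \cite{HW2}, and from the same paper we borrow the device of continuing through self-intersecting profiles. To our knowledge, the small loops of \cite{FMW} are the only closed branches previously proved to exist in the two-layer problem.

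The first difficulty is that no single amplitude describes a large loop. If $d$ is the scaled upper depth, the two boundaries interact with strength $\sqrt d\,e^{-d}$. The surface dominates on one part of the loop and the interface on another, and on a third part both are in resonance. We take the ratio of the two amplitudes as a coordinate. One application of the implicit function theorem then covers all three parts, and the loops appear as level curves of a function of two variables.

The second difficulty is to rule out a connection, since a branch might pass through nearly singular surfaces and come back. For this purpose we compare the speed at the trough with the circulation. The resulting estimate is independent of the regularity of the surface. None of the proofs uses a computer.

\subsection{The free-boundary problem}

As in \cite{FMW}, the upper vorticity $\Omega_1$ is negative. We scale so that the wavenumber $k$ is $1$ and $\Omega_1=-1$. Thus $g$, $d$, $H$ and $\Omega_2$ stand for $gk/\Omega_1^2$, $kd$, $kH$ and $\Omega_2/|\Omega_1|$, where $d$ and $H$ are the mean thicknesses of the upper and lower layers. Put $h=d+H$. The upper layer $\Omega^+$ lies between the surface $\cS$ and the interface $\cI=\{y=-d+\zeta(x)\}$. The lower layer $\Omega^-$ lies between $\cI$ and the bed $y=-h$. The stream function is $C^1$ across $\cI$ and satisfies
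\begin{equation}\label{eq:model}
\begin{aligned}
&\Delta\psi=-1\ \text{ in }\Omega^+,\qquad \Delta\psi=\Omega_2\ \text{ in }\Omega^-,\\
&\psi=0,\quad |\nabla\psi|^2+2gy=Q\ \text{ on }\cS,\\
&\psi=m_1\ \text{ on }\cI,\qquad \psi=m_1+m_2\ \text{ on }y=-h,
\end{aligned}
\end{equation}
with unknown constants $Q,m_1,m_2$. A \emph{wave} is an even $2\pi$-periodic solution, of class $C^{3,\alpha}$ up to the boundary of each layer, for which $\cS$ and $\cI$ are disjoint embedded $C^{3,\alpha}$ curves above the bed and
\[
\int_{\cS}y\,dx=0,\qquad \langle\zeta\rangle=0,\qquad \partial_n\psi<0\ \text{ on }\cS,\qquad \psi_y>0\ \text{ on }\cI .
\]
Here $n$ is the outward normal, $\langle\cdot\rangle$ is the mean, and integrals extend over one period. The surface may overhang. If it is a graph with finite slope, we speak of a \emph{graph wave}. We use the circulation parameters
\[
\sigma=\frac1{2\pi}\int_{\cS}|\nabla\psi|\,ds,\qquad W=\frac1{2\pi}\int_{\cI}|\nabla\psi|\,ds=d-\sigma .
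\]
Convergence of waves means convergence of $\sigma$, and $C^{3,\alpha}$ convergence of $\zeta$ and of the conformal parametrization \eqref{eq:Z} of $\cS$.

\subsection{Laminar flows and positive modes}

There is one laminar flow for each $\sigma\in(0,d)$. We write
\[
J=\Omega_2+1,\qquad K=\coth H,\qquad \ell=\frac1{1+K}=\frac{1-e^{-2H}}2,\qquad \mu=d-\ell J ,
\]
and often use $\mu$ in place of $\Omega_2$. The function
\[
\cR(\sigma)=\frac{\sigma^2-\sigma-g}{\sigma^2+\sigma+g}
\]
increases from $-1$ to $1$ on $(0,\infty)$ and vanishes at $\sigma_0=\frac12(1+\sqrt{1+4g})$. In the upper layer the fundamental mode has the profile $e^y+\cR(\sigma)e^{-y}$. It is positive when $\cR(\sigma)+e^{-2d}>0$, and there the dispersion relation is
\begin{equation}\label{eq:disp}
\mu=\fm(\sigma):=\sigma+\frac{2\ell e^{-2d}(d-\sigma)}{\cR(\sigma)+e^{-2d}} .
\end{equation}
We take the following facts from \cite[Propositions~3.1, 3.5, Lemmas~3.4, 3.8, Corollaries~3.7, 3.11]{FMW}, where $(\fm-\mu)/\ell$ is denoted by $\mathcal E$. On this part of $(0,d)$ we have $\fm''>0$. The function $\fm$ has an interior minimum $\mu^\ast$ if and only if
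\begin{equation}\label{eq:fold}
d\,(d-\tanh h)>g\tanh h ,
\end{equation}
which holds for large $d$. The value $\mu^\ast$ corresponds to $\Omega_2^\ast$. For $\mu^\ast<\mu<d$, that is, for $-1<\Omega_2<\Omega_2^\ast$, equation \eqref{eq:disp} has two simple solutions $\sigma_-<\sigma_+$. We call the corresponding laminar flows the \emph{roots}. At each root the linearized problem has a one-dimensional kernel, and nonlaminar waves bifurcate.

For fixed $g,d,H,\Omega_2$, let $\cN$ be the closure of the set of nonlaminar waves in the set of all waves. The roots are \emph{joined} if they lie in one connected component of $\cN$. They are \emph{joined by graphs} if they lie in one component of the set of graph waves in $\cN$. A \emph{loop} is a component of $\cN$ which is a simple closed analytic curve and whose only laminar points are the two roots.

\subsection{Main results}

The fate of the loop depends on the sign of
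\begin{equation}\label{eq:beta}
\beta=\tfrac18(K-3)(K^2-2K-1).
\end{equation}
This number is negative exactly when $\frac12\log2<H<\frac12\log(1+\sqrt2)$, and it vanishes only at the two endpoints. Note that the full range $(-1,\Omega_2^\ast)$ has length asymptotic to $(1+K)d$ as $d\to\infty$.

\begin{theorem}\label{thm:order}
Let $g,H>0$ and $\beta\ne0$. Put $L_d=1$ if $\beta>0$ and $L_d=\sqrt d\,e^{-d}$ if $\beta<0$. There are $c,C,d_0>0$, depending only on $g$ and $H$, such that the following holds for $d\ge d_0$ and $-1<\Omega_2<\Omega_2^\ast$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\Omega_2^\ast-\Omega_2\le cL_d$, the roots lie on a loop of graph waves.
\item If $\Omega_2^\ast-\Omega_2\ge CL_d$, the roots are not joined.
\end{enumerate}
For $\beta=0$, statement \textup{(ii)} holds with $L_d=1$.
\end{theorem}

To describe the large loops, consider waves on a single infinitely deep layer with $\Delta\psi=-1$. They satisfy $\psi=\mathrm{const}-\sigma y-\frac12y^2+te^y\cos x+O(e^{2y})$ as $y\to-\infty$. A branch of such waves, with $\sigma=\Sigma(t)$, bifurcates at $\sigma_0$. We call $T$ \emph{regular} if, up to amplitude $T$, this branch is nondegenerate and $\Sigma$ is increasing; see Definition~\ref{def:regular}.

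\begin{theorem}\label{thm:large}
Let $g,H>0$ and $\beta>0$. Let $T$ be regular, suppose that the one-layer surfaces with $|t|\le T$ are embedded, and let $\sigma_0<\mu_1<\Sigma(T)$. If $d$ is large, the roots lie on a loop for every $\mu\in(\mu^\ast,\mu_1]$. For fixed $\mu\in(\sigma_0,\mu_1]$ and $d\to\infty$, the set of surfaces on the loop converges to the set of one-layer surfaces with $|t|\le T$ and $\Sigma(t)\le\mu$. The largest first cosine coefficient of $\zeta$ on the loop is asymptotic to $\sqrt{(\mu-\sigma_0)/(\beta d)}$.
\end{theorem}

For weak gravity we decide the question for every value of $\Omega_2$.

\begin{theorem}\label{thm:sharp}
There is $g_0>0$ with the following property. Let $0<g\le g_0$, $\beta>0$ and $M>0$. For all sufficiently large $d$ there are numbers $0<\Omega_2^{\rm e}<\Omega_2^{\rm g}<\Omega_2^\ast$ such that, for $-1<\Omega_2<\Omega_2^\ast$:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
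\item the roots are joined if and only if $\Omega_2>\Omega_2^{\rm e}$, and then they lie on a loop;
\item they are joined by graphs if and only if $\Omega_2>\Omega_2^{\rm g}$;
\item if $\Omega_2^{\rm e}<\Omega_2<\Omega_2^{\rm g}$, the loop contains overhanging waves;
\item if $\Omega_2^{\rm g}-M\le\Omega_2\le\Omega_2^{\rm g}$, the graph branch from either root ends at a wave whose surface has a vertical tangent, with no stagnation on $\cS\cup\cI$.
\end{enumerate}
Moreover,
\[
\lim_{g\to0}\lim_{d\to\infty}\frac{\Omega_2^\ast-\Omega_2^{\rm g}}{1+\coth H}=3-\sqrt2,\qquad
\lim_{g\to0}\lim_{d\to\infty}\frac{\Omega_2^\ast-\Omega_2^{\rm e}}{1+\coth H}=\frac{6A_{\rm e}^2+2A_{\rm e}^4}{(1-A_{\rm e}^2)^2}\approx2.107,
\]
where $A_{\rm e}=0.45467\ldots$ is the parameter of Crapper's touching wave.
\end{theorem}

The last result makes no assumption on the size of the parameters.

\begin{theorem}\label{thm:all}
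Let $g,d,H>0$ satisfy \eqref{eq:fold}. There is $J_0>0$ such that the roots are not joined for $-1<\Omega_2<-1+J_0$.
\end{theorem}

Remark~\ref{rem:FMW} identifies our graph loops with the global continuation of \cite{FMW}. We do not obtain an exact threshold for general $g$ or for moderate $d$, and we do not find the order of the range at the two thicknesses where $\beta=0$.

In Section~2 we write the problem as a coupled system on the circle. Section~3 computes the nonlinear coefficients of the two boundaries. In Section~4 we reduce the system to a scalar equation and construct the loops. Section~5 contains the uniform bounds and the results on absence of return. Theorem~\ref{thm:sharp} is proved in Section~6.

\section{The equivalent problem on a fixed domain}

Let $X$ and $X'$ be the spaces of even $2\pi$-periodic functions of mean zero in $C^{3,\alpha}$ and $C^{2,\alpha}$. We scale the norm $\|\cdot\|$ of $X$ so that $\|\cos x\|=1$. The operator $\Pi$ subtracts the mean, and $|D|$ is the Fourier multiplier $|n|$. The $n$th cosine coefficient of $w$ is $w_n$. The subspace of $X$ on which the first coefficient vanishes is $X_2$.

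\subsection{The surface}

The whole region below $\cS$, taken to infinite depth, is the image of the lower half-plane under a conformal map with boundary values
\begin{equation}\label{eq:Z}
Z(\xi)=\xi+i\overline Y+i\sum_{n\ge1}w_ne^{-in\xi},\qquad \overline Y=-\frac12\sum_{n\ge1}nw_n^2,\qquad w\in X .
\end{equation}
The value of $\overline Y$ expresses the condition $\int_{\cS}y\,dx=0$. Put $Y=\operatorname{Im}Z=\overline Y+w$.

Given $R_0>\|Y\|_\infty$, let $X_{\rm in}$ be the space of functions $f=\sum_{n\ge1}f_ne^{-ny}\cos nx$ with norm $\sum|f_n|e^{nR_0}$. Such a function will represent the effect of the interface and the bed. Let $\phi$ be the bounded harmonic function below $\cS$ with boundary values $\mathsf b=\sigma Y+\frac12Y^2-f\circ Z$. Then $\psi=-\sigma y-\frac12y^2+\phi+f$ vanishes on $\cS$, and $N=-|Z'|\partial_n\psi$ is given by
\begin{equation}\label{eq:N}
N=\sigma+Y+Y|D|Y-\tfrac12|D|(Y^2)+|D|(f\circ Z)-(f_y\circ Z)\operatorname{Re}Z'+(f_x\circ Z)\operatorname{Im}Z' .
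\end{equation}
Bernoulli's law becomes
\begin{equation}\label{eq:S}
S(w,\sigma,f):=\Pi\big(N^2/|Z'|^2+2gY\big)=0 .
\end{equation}
Below the lowest point of $\cS$ we have $\phi=\phi_0+\sum_{n\ge1}\phi_ne^{ny}\cos nx$, where by Cauchy's theorem
\begin{equation}\label{eq:phin}
\phi_n=\frac1{2\pi}\int_0^{2\pi}\Big(\sum_{j\ge1}\mathsf b_je^{-ij\xi}\Big)e^{inZ}Z'\,d\xi,\qquad\text{in particular}\quad \phi_1=\mathsf b_1e^{-\overline Y}.
\end{equation}

These formulas make sense whenever $Z'\neq0$, even if the curve intersects itself. The map $S$ is analytic with values in $X'$. The $\phi_n$ are analytic, with $|\phi_n|\le C(\|w\|+\|f\|)e^{n\|Y\|_\infty}$ locally uniformly, and they are $O(e^{nR_0})$ on a complex neighbourhood. Up to terms quadratic in $(w,f)$,
\begin{equation}\label{eq:lin}
S_n=-2\big[(n\sigma^2-\sigma-g)w_n-2n\sigma f_n\big],\qquad \phi_n=\sigma w_n-f_n .
\end{equation}

\subsection{The interface}

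Let $u_\zeta$ be the bounded periodic solution of $\Delta u=\mathbf 1_{\{y<-d+\zeta(x)\}}$ in $y>-h$ which vanishes on the bed. By the Green function of the half-plane, above the highest point of $\cI$ we have $u_\zeta=a_0+\sum_{n\ge1}a_ne^{-n(y+d)}\cos nx$, where
\begin{equation}\label{eq:an}
a_0=-\tfrac12\big\langle(H+\zeta)^2\big\rangle,\qquad
a_n(\zeta)=-\frac1{2\pi n^2}\int_0^{2\pi}\big(e^{n\zeta}+e^{-2nH-n\zeta}\big)\cos nx\,dx .
\end{equation}
In particular $|a_n|\le C\|\zeta\|_\infty e^{n\|\zeta\|_\infty}$ for $n\ge1$. Define
\[
\cU(\zeta)=\Pi\,u_\zeta(x,-d+\zeta(x)).
\]
This operator depends on $H$ but not on $d$.

After subtracting $\frac12(y+d)^2$ from $u_\zeta$ in the lower layer and flattening $\cI$, we obtain a transmission problem for the Laplacian whose coefficients and data are analytic in $\zeta$. By Schauder theory for this problem, as in \cite[Lemma~2.7]{FMW}, the map $\cU:X\to X$ is analytic near $0$. Its derivative at $0$ is the compact multiplier
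\[
\cU'(0)\cos nx=-\ell_n\cos nx,\qquad \ell_n=\frac{1-e^{-2nH}}{2n}.
\]
Since $\ell_n<\ell_1=\ell$ for $n\ge2$, the operators $1+j\,\cU'(0)$ with $0\le j\le1/\ell$ have uniformly bounded inverses on $X_2$.

\subsection{The coupled system}

\begin{lemma}\label{lem:system}
Every wave can be written as
\begin{equation}\label{eq:rep}
\psi=\mathrm{const}-\sigma y-\tfrac12y^2+Ju_\zeta+\phi(x,y)-\phi(x,-2h-y),
\end{equation}
with $\phi$ bounded and harmonic below $\cS$. If $\|Y\|_\infty<R_0<d-\|\zeta\|_\infty$, it gives a solution $(w,\sigma,f,\zeta)$ of \eqref{eq:S} and
\begin{gather}
f_n=Je^{-nd}a_n(\zeta)-e^{-2nh}\phi_n\qquad(n\ge1),\label{eq:F}\\
W\zeta-\tfrac12\Pi\zeta^2+J\cU(\zeta)+\cG=0,\qquad
\cG=\Pi\sum_{n\ge1}\phi_ne^{-nd}\big(e^{n\zeta}-e^{-2nH-n\zeta}\big)\cos nx .\label{eq:I}
\end{gather}
Conversely, such a solution with $\zeta>-H$ gives a wave if $Z$ is an embedding, $N>0$ and $\psi_y>0$ on $\cI$.
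\end{lemma}

\begin{proof}
The function $\psi+\sigma y+\frac12y^2-Ju_\zeta$ is harmonic in the whole fluid and constant on the bed. Its flux through $\cS$ is $-2\pi\sigma+2\pi\sigma=0$. Subtract its value on the bed and reflect it oddly. The result is the real part of a single-valued holomorphic function of $e^{-i(x+iy)}$ in a ring domain, and the Laurent decomposition gives \eqref{eq:rep}.

Equation \eqref{eq:F} says that $f=Ju_\zeta-\phi(x,-2h-y)$ up to a constant. Equation \eqref{eq:I} says that $\psi$ is constant on $\cI$. For the converse, the argument principle shows that $Z$ extends to a conformal map, and we define $\psi$ by \eqref{eq:rep}.
\end{proof}

For large $d$, equation \eqref{eq:F} determines $f$ as a continuous function of $(w,\sigma,\zeta)$ by contraction. At a laminar flow, the linearization of the system in $(w,f,\zeta)$ acts on each Fourier mode separately and is a compact perturbation of an isomorphism.

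\section{The nonlinear coefficients and their signs}

\subsection{The one-layer branch}

The one-layer problem is $S(w,\sigma,0)=0$, and its amplitude is $t=\phi_1$. To remove the trivial solutions, put
\[
\widehat S(v,\sigma,\hat f,t)=S(tv,\sigma,t\hat f)/t,\qquad \hat\phi_n=\phi_n(tv,\sigma,t\hat f)/t .
\]
These maps are analytic also at $t=0$. For $0\le\rho<1$ consider
\begin{equation}\label{eq:one}
\widehat S(v,\sigma,\rho e^{-y}\cos x,t)=0,\qquad \hat\phi_1=1 .
\end{equation}
At $t=0$, by \eqref{eq:lin}, this system has the solution
\begin{equation}\label{eq:leg}
\cR(\sigma)=\rho,\qquad v=\sigma^{-1}(1+\rho)\cos\xi .
\end{equation}
Its linearization in $(v,\sigma)$ is invertible there, because $\cR'>0$ and $n\sigma^2-\sigma-g>0$ for $n\ge2$ and $\sigma\ge\sigma_0$. For $\rho=0$ we obtain the local one-layer branch $(v(t),\Sigma(t))$. Translation by half a period shows that $\Sigma$ is even.

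\begin{definition}\label{def:regular}
A number $T>0$ is \emph{regular} if this solution of \eqref{eq:one} with $\rho=0$ extends analytically to $|t|\le T$ in such a way that its linearization in $(v,\sigma)$ is invertible, $N>0$, $Z'\ne0$ in the closed lower half-plane, and $\Sigma'(t)>0$ for $0<t\le T$.
\end{definition}

Expansions like the following one go back to \cite{SS}.

\begin{lemma}\label{lem:gamma}
For every $g\ge0$ we have $\Sigma(t)=\sigma_0+\gamma t^2+O(t^4)$, where
\[
\gamma=\frac{4\sigma_0^3-6\sigma_0^2+6\sigma_0-1}{8\sigma_0^4}>\frac1{4\sigma_0}.
\]
In particular, every sufficiently small $T$ is regular.
\end{lemma}

\begin{proof}
For $f=0$, formula \eqref{eq:N} reads
\begin{equation}\label{eq:Nseries}
N=\sigma+\sum_{n\ge1}\Big(w_n+\sum_{j\ge1}jw_jw_{j+n}\Big)\cos n\xi .
\end{equation}
On the branch $w_n=O(w_1^n)$ for $n\le4$, and the higher modes are $O(w_1^4)$. Apart from the third mode and terms of order $w_1^4$,
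\begin{align*}
N&=\sigma+(w_1+w_1w_2)\cos\xi+w_2\cos2\xi,\\
|Z'|^2&=1+w_1^2+(2w_1+4w_1w_2)\cos\xi+4w_2\cos2\xi .
\end{align*}
Insert these in $N^2=(Q'-2gw)|Z'|^2$, where $Q'$ is constant, and use $g=\sigma_0^2-\sigma_0$. Up to $O(w_1^4)$, the modes $0$, $2$ and $1$ give
\begin{gather*}
Q'=\sigma^2+(\tfrac12-\sigma_0^2+2g)w_1^2,\qquad w_2=\frac{(2\sigma_0-1)^2}{4\sigma_0^2}w_1^2,\\
2(\sigma^2-\sigma-g)=(2\sigma_0^2-4\sigma_0+1)w_2+(2\sigma_0-1)w_1^2 .
\end{gather*}
Since $t=\sigma_0w_1+O(w_1^3)$, the formula for $\gamma$ follows. Its numerator equals $2\sigma_0^3+2(\sigma_0-1)^3+1$, and $\sigma_0\ge1$.
\end{proof}

For $g=0$ the branch is explicit \cite{HW1,HW2}. Take $w_n=4A^n$ and $q_A=(1+A^2)/(1-A^2)$. Then
\[
Z'=\Big(\frac{1+Ae^{-i\xi}}{1-Ae^{-i\xi}}\Big)^2,\qquad |Z'|=2q_A-1+4q_A\sum_{n\ge1}A^n\cos n\xi .
\]
By \eqref{eq:Nseries}, $N=\sigma+4q_A^2\sum A^n\cos n\xi$. Hence $N=q_A|Z'|$ when $\sigma=q_A(2q_A-1)$. Also $\overline Y=2-2q_A^2$ and $\mathsf b_1=(\sigma+\overline Y)w_1+\frac12\sum w_jw_{j+1}=4A$. Thus
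\begin{equation}\label{eq:crapper}
\Sigma=q_A(2q_A-1),\qquad t=4Ae^{2(q_A^2-1)} .
\end{equation}

\begin{lemma}\label{lem:crapper}
Let $T$ be the value of $t$ in \eqref{eq:crapper} at $A=0.48$. Then $T$ is regular for all small $g\ge0$, and the branch on $|t|\le T$ depends analytically on $g$.
\end{lemma}

\begin{proof}
Hur and Wheeler \cite[Lemma~6]{HW2} proved that for $0<A<\frac12$ the map
\[
(w,c)\longmapsto\big(c+w+w|D|w-\tfrac12|D|(w^2)\big)^2\big/|Z'|^2
\]
has an invertible derivative at the above solution, from $X\times\mathbb R$ onto the even $C^{2,\alpha}$ functions. Their formulation differs from this by a constant factor and a half-period shift, and $c$ is carried by the free mean of their unknown.

With $c=\sigma+\overline Y$ this map is $N^2/|Z'|^2$. Hence, for $g=0$, the derivative of $S$ in $(w,\sigma)$ is onto, and its kernel is spanned by the tangent to the explicit family. Since $dt/dA>0$, the linearization of \eqref{eq:one} is invertible for $0<|t|\le T$. It is invertible at $t=0$ by \eqref{eq:leg}. Finally $\Sigma'(t)/t>0$ on $[0,T]$ by \eqref{eq:crapper}. All these properties persist for small $g$ by the implicit function theorem.
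\end{proof}

\subsection{The interface coefficient}

Put $z_2=\frac14(K^2-2K-1)$. The next calculation is the Stokes expansion for a vortical layer on a wall, the problem studied in \cite{P,BM}.

\begin{lemma}\label{lem:beta}
For $\zeta=\tau\cos x+\tau^2z_2\cos2x$ there is a constant $c_3$ such that
\[
\ell\zeta+\cU(\zeta)=\tau^3(-\ell\beta\cos x+c_3\cos3x)+O(\tau^4).
\]
The mean of $u_\zeta(x,-d+\zeta(x))$ is $-\frac12H^2-\frac14e^{-2H}\tau^2+O(\tau^3)$.
\end{lemma}

\begin{proof}
Moving the path of integration in \eqref{eq:an} into the complex plane gives $|a_n|\le(C|\tau|)^n$. For small $\tau$ the series for $u_\zeta$ therefore converges in $y>-d-1$. By unique continuation it represents $u_\zeta$ down to $\cI$, so that $\cU(\zeta)=\Pi\sum a_ne^{-n\zeta}\cos nx$. With $E=e^{-2H}$ we have $1-E=2\ell$ and $1+E=2\ell K$. Up to $O(\tau^4)$,
\[
a_1=-\ell\tau-\ell\big(\tfrac18+\tfrac12Kz_2\big)\tau^3,\qquad a_2=-\tfrac18\big[2(1-E^2)z_2+1+E^2\big]\tau^2 .
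\]
The second mode of $\ell\zeta+\cU(\zeta)$ is $\ell(z_2+\frac12)\tau^2+a_2+O(\tau^4)$. Its quadratic term vanishes because $z_2=(E^2+2E-1)/(2(1-E)^2)$. The cubic coefficient in the first mode is then
\[
-\ell\big(\tfrac18+\tfrac12Kz_2\big)-\ell\big(\tfrac38-\tfrac12z_2\big)+\ell\big(z_2+\tfrac12\big)=\tfrac12\ell z_2(3-K)=-\ell\beta .
\]
The mean is $a_0+\frac12\ell\tau^2+O(\tau^3)$, which gives the last assertion.
\end{proof}

Now let $d\to\infty$ with $\mu$ and $\sigma$ bounded. Then $\ell J=d-\mu$ is large and $W=\ell J+\mu-\sigma$. Write
\begin{equation}\label{eq:zeta}
\zeta=\tau\big(\cos x+d^{-1/2}z\big),\qquad \tau=-Bd^{-1/2},\qquad z\in X_2 .
\end{equation}
Divide \eqref{eq:I} by $\tau$, and multiply its $X_2$ component by $\ell d^{-1/2}$. Let $P_2$ be the projection onto $X_2$. Taylor's formula and Lemma~\ref{lem:beta} give
\begin{equation}\label{eq:Iscaled}
\begin{aligned}
\big(\ell+\cU'(0)\big)(z+Bz_2\cos2x)+\ell d^{-1/2}P_2\cG/\tau&=O(d^{-1/2}),\\
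\mu-\sigma-\beta B^2+B\,\mathcal L(z+Bz_2\cos2x)+\cG_1/\tau&=O(d^{-1/2}).
\end{aligned}
\end{equation}
Here $\mathcal L$ is a fixed bounded functional, coming from the quadratic part of $\cU$. The right-hand sides are analytic in $(B,z,\sigma,\mu)$, and their bounds are uniform on bounded complex sets.

\begin{lemma}\label{lem:interface}
Consider solutions $\zeta\ne0$ of \eqref{eq:I} with $d\to\infty$, with $\mu$, $\sigma$ and $\sqrt d\,\|\zeta\|$ bounded, and with $\|\cG\|=o(\|\zeta\|)$. Then they have the form \eqref{eq:zeta}, with
\[
|\tau|/\|\zeta\|\to1,\qquad z+Bz_2\cos2x\to0,\qquad \mu-\sigma-\beta B^2\to0 .
\]
\end{lemma}

\begin{proof}
The $X_2$ component of \eqref{eq:I} gives $\|P_2\zeta\|\le C\|\zeta\|^2+o(\|\zeta\|/d)$. Hence $|\tau|/\|\zeta\|\to1$ and $z$ is bounded. Now apply \eqref{eq:Iscaled}.
\end{proof}

\section{The reduced equation and closed loops}

Throughout this section $\beta\ne0$, $T$ is regular, and $\mu_1>\sigma_0$ is fixed. We put $\rho_1=\cR(\mu_1+2)$ and $\eps=\sqrt d\,e^{-d}$, and choose $R>1$ so that
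\begin{equation}\label{eq:R}
2\ell R>\mu_1+1,\qquad |\beta|(R-1)^2>\mu_1+1 .
\end{equation}
We take $R_0$ larger than $1+\|Y\|_\infty$ for all one-layer waves with $|t|\le T$. Constants are independent of $d$, and $o(1)$ refers to $d\to\infty$.

\subsection{The reduced equation}

Write $w=tv$ and $f=t\hat f$, use \eqref{eq:zeta}, and introduce
\begin{equation}\label{eq:ratios}
r=B/t,\qquad \rho=\eps r,\qquad \nu=\eps/r .
\end{equation}
The system of Lemma~\ref{lem:system}, together with the normalization $t=\phi_1$, becomes
\begin{equation}\label{eq:blow}
\widehat S(v,\sigma,\hat f,t)=0,\qquad \hat\phi_1=1,\qquad
\hat f_n=-\rho\,\frac Jd\,e^{-(n-1)d}\,\frac{a_n(\zeta)}\tau-e^{-2nh}\hat\phi_n ,
\end{equation}
coupled with \eqref{eq:Iscaled}, in which
\[
\cG/\tau=-\nu\,\Pi\sum_{n\ge1}\hat\phi_ne^{-(n-1)d}\big(e^{n\zeta}-e^{-2nH-n\zeta}\big)\cos nx .
\]
For the moment we regard $p=(t,B,\rho,\nu)$ as four independent parameters. The unknown is $U=(v,\sigma,\hat f,z,\mu)$. In particular $\mu$ is an unknown.

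\begin{proposition}\label{prop:ift}
There are $\delta_0,\delta_1>0$ with the following property. Let $d$ be large and
\[
|t|\le T,\qquad |B|\le R,\qquad 0\le\rho\le\rho_1,\qquad 0\le\nu\le R,\qquad \min(|t|,\rho)\le\delta_0 .
\]
Let $(v,\sigma)$, with $\sigma=s(t,\rho)$, be the solution of \eqref{eq:one} which continues \eqref{eq:leg} and the one-layer branch. Complete it to $U_\infty(p)$ by
\begin{equation}\label{eq:limit}
\hat f=\rho e^{-y}\cos x,\qquad z=-Bz_2\cos2x,\qquad \mu=s(t,\rho)+\beta B^2+2\ell\nu .
\end{equation}
Then \eqref{eq:Iscaled}, \eqref{eq:blow} have exactly one solution $U_d(p)$ within distance $\delta_1$ of $U_\infty(p)$. It is analytic in $p$, and $U_d-U_\infty=O(d^{-1/2})$ together with its derivatives of any fixed order. Its components $\sigma$ and $\mu$ are invariant under $(t,B)\mapsto(-t,-B)$.
\end{proposition}

\begin{proof}
We have $J/d=1/\ell+O(1/d)$ and $a_1/\tau=-\ell+O(d^{-1/2})$. By the bounds on $a_n$ and $\phi_n$ in Section~2, the terms with $n\ge2$ in $\hat f$ and $\cG/\tau$ are exponentially small, and so are the terms containing $e^{-2nh}$. Hence the equations differ by $O(d^{-1/2})$ from the limit system in which $\hat f=\rho e^{-y}\cos x$ and $\cG/\tau=-2\ell\nu\hat\phi_1\cos x$, and the terms of order $d^{-1/2}$ in \eqref{eq:Iscaled} are dropped.

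The limit system is triangular. It determines $\hat f$, then $(v,\sigma)$ by \eqref{eq:one}, then $z$, and finally $\mu$. On the compact set of parameters with $t\rho=0$, its linearization is invertible by Definition~\ref{def:regular} and \eqref{eq:leg}. The $O(d^{-1/2})$ estimate is uniform on a fixed complex neighbourhood of the corresponding compact set of solutions. The analytic implicit function theorem and Cauchy's estimates give existence, uniqueness and convergence. Translation by half a period maps solutions to solutions, changes the signs of $t$ and $B$, and fixes $\rho,\nu,\sigma,\mu$. The symmetry follows from uniqueness.
\end{proof}

We now impose \eqref{eq:ratios}, with $(t,r)$ in the compact set
\[
\cD=\{(t,r):\ |t|\le T,\quad \eps/R\le r\le\rho_1/\eps,\quad r|t|\le R\}.
\]
On $\cD$ we have $|t|\rho\le\eps R$, so Proposition~\ref{prop:ift} applies. Denote the resulting value of $\mu$ by $\cM(t,r)$. This function is analytic, is even in $t$, and satisfies
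\begin{equation}\label{eq:M}
\cM(t,r)=s(t,\eps r)+\beta r^2t^2+2\ell\eps/r+O(d^{-1/2}).
\end{equation}
The remainder is an even function of $(t,B)$ whose second derivatives are $O(d^{-1/2})$. Its gradient in $(t,B)$ is therefore $O(d^{-1/2})(|t|+|B|)$, and we obtain the key estimate
\begin{equation}\label{eq:Mt}
\frac{\partial_t\cM(t,r)}t=\frac{s_t(t,\eps r)}t+2\beta r^2+O(d^{-1/2})(1+r^2).
\end{equation}
Here $s_t/t$ is continuous and bounded, because $s$ is even in $t$.

At $t=0$ the equations are the linearized ones. By uniqueness only the first mode is present, and it satisfies
\[
\cR(\sigma)=\hat f_1=\rho\,(d-\mu)/d-e^{-2h},\qquad \mu-\sigma=2\ell\nu .
\]
Since $e^{-2h}+2\ell e^{-2d}=e^{-2d}$, these equations are equivalent to
\begin{equation}\label{eq:t0}
\eps r=\frac{d\,(\cR(\sigma)+e^{-2d})}{d-\sigma},\qquad \cM(0,r)=\fm(\sigma).
\end{equation}
Thus $\sigma$ is a function of $r$ with positive derivative. For $r$ in a compact subset of $(0,\infty)$, we find from $\cR'(\sigma_0)=(2\sigma_0-1)/(2\sigma_0^2)$ that
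\begin{equation}\label{eq:M0}
\cM(0,r)=\sigma_0+2\ell\eps\Big(\frac r{r_\ast^2}+\frac1r\Big)+o(\eps),\qquad r_\ast^2=\frac{\ell(2\sigma_0-1)}{\sigma_0^2}.
\end{equation}
By convexity of $\fm$, it follows that $\mu^\ast=\sigma_0+4\ell\eps/r_\ast+o(\eps)$.

\begin{lemma}\label{lem:chart}
Let $d$ be large and $\mu^\ast<\mu\le\mu_1$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The equation $\cM(0,r)=\mu$ has exactly two solutions $r_-<r_+$. They represent the roots, $\partial_r\cM(0,r_\pm)\ne0$, and $\cM(0,r)<\mu$ exactly for $r_-<r<r_+$.
\item The interior points of $\cD$ at which $\cM=\mu$ and the surface is embedded represent elements of $\cN$. This correspondence is a homeomorphism onto an open subset of $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:M} and the choice of $R$ and $\rho_1$, we have $\cM(0,r)>\mu_1$ at both ends of the range of $r$. Part (i) now follows from \eqref{eq:t0} and $\fm''>0$.

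For all our solutions $N>0$, and $\psi_y=d+O(\sqrt d)>0$ on $\cI$. By Lemma~\ref{lem:system} they are waves if the surface is embedded. They are nonlaminar for $t\ne0$, and by (i) the level set crosses $t=0$ transversally. Hence they lie in $\cN$.

If $t\ne0$, the quantities $t$, $B$, $r$ and $U$ are continuous functions of the wave. Every nearby wave is then one of our solutions, by the uniqueness in Proposition~\ref{prop:ift}.

It remains to consider nonlaminar waves converging to a root. The linearization there is Fredholm, so the normalized vectors $(w,f,\zeta)/\|(w,f,\zeta)\|$ subconverge to a nonzero element of its kernel. The kernel is one-dimensional, and it is spanned by the vector $(v,\hat f,-r_\pm d^{-1/2}\cos x)$ belonging to $(0,r_\pm)$. Therefore $t\ne0$ eventually, $B/t\to r_\pm$, and $U$ converges to the solution at $(0,r_\pm)$. Uniqueness applies again.
\end{proof}

\subsection{Closed loops}

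Suppose that $\beta>0$. Then, for large $d$,
\begin{equation}\label{eq:mono}
\partial_t\cM>0\ \text{ in }\cD\cap\{t>0\},\qquad \cM>\mu_1\ \text{ on }\partial\cD\cap\{|t|<T\}.
\end{equation}
Indeed, $\Sigma'(t)/t>0$ on $[0,T]$ by Definition~\ref{def:regular} and Lemma~\ref{lem:gamma}. Hence $s_t/t\ge c>0$ for $\rho\le\rho_0$, with some fixed $\rho_0>0$. For these $\rho$, the right-hand side of \eqref{eq:Mt} is positive. For $\rho>\rho_0$ we have $r>\rho_0/\eps$, and the term $2\beta r^2$ dominates. The second assertion follows from \eqref{eq:M}, \eqref{eq:R} and $s\ge\sigma_0-o(1)$, on considering the three cases $\nu=R$, $\rho=\rho_1$ and $|B|=R$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
On $|t|=T$ we have $\cM\ge\Sigma(T)-o(1)>\mu_1$. Thus $\cM>\mu_1$ on all of $\partial\cD$. By \eqref{eq:mono} and Lemma~\ref{lem:chart}(i), the level set $\cM=\mu$ consists of the points $(0,r_\pm)$ and two graphs $t=\pm t_\mu(r)$ over $(r_-,r_+)$. The gradient of $\cM$ does not vanish on it, so it is a simple closed analytic curve.

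Each surface is $o(1)$-close to the one-layer surface with the same $t$, since either $\rho$ or $t$ is small. It is therefore embedded. The map from the curve to the waves is an immersion: for $t\ne0$ the wave determines $(t,B)$ analytically, and at $t=0$ the derivative of $w$ along the curve is $v\ne0$. By Lemma~\ref{lem:chart}(ii) the image is compact and open in $\cN$, so it is a loop.

Now fix $\mu>\sigma_0$. On the loop, \eqref{eq:M} gives $\Sigma(t)+\beta B^2\le\mu+o(1)$. At $r=\eps^{1/2}$ it gives $\Sigma(t)\to\mu$, and at $r=\eps^{-1/2}$ it gives $\beta B^2\to\mu-\sigma_0$. Since $t$ takes all values between its extremes, the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(i)]
Recall that $\Omega_2^\ast-\Omega_2=(\mu-\mu^\ast)/\ell$. Take $T$ so small that it is regular and the surfaces are graphs. For $\beta>0$ apply Theorem~\ref{thm:large}.

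If $\beta<0$, then $1+\sqrt2<K<3$, so that $\ell<\frac13$ and $|\beta|\le\frac1{32}(2-\sqrt2)^2(2+\sqrt2)<\frac1{25}$. For $r\le2r_\ast$ we obtain
\[
|\beta|r^2\le\frac{8\ell|\beta|}{\sigma_0}<\frac1{4\sigma_0}<\gamma .
\]
After decreasing $T$, formula \eqref{eq:Mt} gives $\partial_t\cM\ge ct$ for $0\le t\le T$ and $r_\ast/2\le r\le2r_\ast$. By \eqref{eq:M0}, $\cM(0,r)=\mu^\ast+\ell\eps/r_\ast+o(\eps)$ at the two ends of this interval. For $0<\mu-\mu^\ast\le\ell\eps/(2r_\ast)$, the preceding proof therefore applies in the rectangle $|t|\le T$, $r_\ast/2\le r\le2r_\ast$.
\end{proof}

\begin{remark}\label{rem:FMW}
The graph continuation of \cite{FMW} is a path in $\cN$. It is subject to the constraint $\sqrt\lambda>0$, where $m_2=H(\sqrt\lambda-d)+\frac12\Omega_2H^2$. For our solutions, \eqref{eq:rep} and the last assertion of Lemma~\ref{lem:beta} give
\[
\sqrt\lambda=\sigma+\frac{e^{-2H}}{4\ell H}B^2+o(1),
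\]
so this constraint is never active. On a loop of graph waves, none of the escape alternatives of \cite[Theorem~1.5]{FMW} can occur, and the loop is the image of that continuation. If the roots are not joined by graphs, that continuation does not return.
\end{remark}

\section{Uniform bounds and absence of return}

\subsection{The speed at the trough}

For a wave let $-\delta=\min_{\cS}y$, let $\mathsf a=\max_{\cS}y-\min_{\cS}y$, and let $q=|\nabla\psi|$ on $\cS$. Then $0\le\delta\le\mathsf a$. As in \cite[Corollary~6.14]{FMW}, Bernoulli's law gives $q^2\ge2g(\max_{\cS}y-y)$, and integration over $\cS$ gives $2\pi\sigma\ge\frac43\sqrt{2g}\,\mathsf a^{3/2}$. We may therefore fix $\sigma_1=\sigma_1(g)>\sigma_0$ such that every wave with $\sigma\ge\sigma_1$ satisfies
\begin{equation}\label{eq:sigma1}
\mathsf a\le\sigma/10,\qquad 2g\mathsf a\le\sigma^2/25,\qquad 1+3g/\sigma\le\sigma/12 .
\end{equation}
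Put
\[
\mathsf p(x)=\psi(x,-\delta),\qquad \omega=\langle\mathsf p\rangle-\min\mathsf p,\qquad \kappa=de^{-d}\|\zeta\| .
\]
We write $|\cS|$ for the length of one period of the surface, and $q_0$ for the speed at its lowest point.

\begin{lemma}\label{lem:trough}
Let $d$ be large and $0<\mu<d$. Every wave with $\sigma\le\sigma_1+3$ and $\|\zeta\|\le d^{-1/4}$ satisfies
\begin{equation}\label{eq:apriori}
\omega\le C,\qquad |\phi_n|\le Ce^{n\delta}(\omega+\kappa),\qquad \|\cG\|\le Ce^{-d}(\omega+\kappa).
\end{equation}
If in addition $\sigma\ge\sigma_1$, then $\min\mathsf p=0$ and
\begin{equation}\label{eq:flat}
\omega+\delta+\mathsf a^2+|q_0-\sigma|\le C\kappa .
\end{equation}
The constant depends only on $g$ and $H$.
\end{lemma}

\begin{proof}
\step{Step 1. The velocity on the trough line.}
The height $\mathsf a$ is bounded, so the line $y=-\delta$ lies far above $\cI$. The cosine coefficients of $\mathsf p$ satisfy $|\mathsf p_n|\le2\omega$. By \eqref{eq:rep},
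\[
\mathsf p_n=\phi_n\big(e^{-n\delta}-e^{-n(2h-\delta)}\big)+Ja_ne^{-n(d-\delta)},
\]
and the last term is $O(\kappa e^{-(n-1)d/2})$. This gives the bounds on $\phi_n$ and $\cG$. Differentiating \eqref{eq:rep}, we also obtain
\[
\psi_y(x,-\delta)=\delta-\sigma+|D|\mathsf p+O(e^{-2d}\omega+\kappa).
\]
At a minimum point $x_0$ of $\mathsf p$,
\[
-|D|\mathsf p(x_0)=\frac1{4\pi}\int_0^{2\pi}\frac{\mathsf p(x)-\mathsf p(x_0)}{\sin^2\frac12(x-x_0)}\,dx\ge\frac\omega2 .
\]
Hence, for large $d$,
\begin{equation}\label{eq:star}
-\psi_y(x_0,-\delta)\ge\sigma-\delta+\omega/3-C\kappa .
\end{equation}

\step{Step 2. The bound on $\omega$.}
Let $\Omega^\circ$ be the part of the fluid above the line. Its area per period is $2\pi\delta$. Since the line meets $\cS$, we have $\min\mathsf p\le0$. Suppose that $\min\mathsf p<0$. Then $(x_0,-\delta)$ is interior to the fluid, and $\psi\ge\min\mathsf p$ in $\Omega^\circ$ because $\psi$ is superharmonic. Thus $\psi_y(x_0,-\delta)\ge0$, and \eqref{eq:star} gives $\omega\le3(\delta-\sigma)+C\kappa$. This bounds $\omega$, and it is impossible when $\sigma\ge\sigma_1$.

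Suppose that $\min\mathsf p=0$. Then $\omega=\langle\mathsf p\rangle$, and $\int_{\Omega^\circ}\psi_y=-2\pi\omega$. Applying Green's identity to $\nabla\psi\cdot\nabla(y+\delta)$, we find
\begin{equation}\label{eq:green}
2\pi\omega=\int_{\cS}(y+\delta)\,q\,ds-\int_{\Omega^\circ}(y+\delta)\,dx\,dy .
\end{equation}
Hence $\omega\le\mathsf a\sigma\le C$.

\step{Step 3. Large circulation.}
Let $\sigma\ge\sigma_1$. We may take $(x_0,-\delta)$ on $\cS$, so the left-hand side of \eqref{eq:star} is $q_0$. By \eqref{eq:sigma1}, $q_0\ge\frac45\sigma$, and
\[
q=\sqrt{q_0^2-2g(y+\delta)}\ \ge\ \underline q:=q_0-2g(y+\delta)/q_0\ \ge\ \tfrac34\sigma .
\]
We have $ds\ge dx$ along $\cS$, also on overhanging parts, and $\int_{\cS}(y+\delta)\,dx=2\pi\delta$. Therefore
\[
2\pi\sigma\ge\int_{\cS}\underline q\,ds\ge2\pi\Big(q_0-\frac{2g\delta}{q_0}\Big)+\tfrac34\sigma\big(|\cS|-2\pi\big).
\]
Together with \eqref{eq:star} and \eqref{eq:sigma1}, this yields
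\[
\frac\omega3+\frac{3\sigma}{8\pi}\big(|\cS|-2\pi\big)\le\Big(1+\frac{3g}\sigma\Big)\delta+C\kappa\le\frac{\sigma\delta}{12}+C\kappa .
\]
On the other hand, \eqref{eq:green} gives $\omega\ge(\frac34\sigma-\mathsf a)\delta\ge\frac12\sigma\delta$. It follows that $\omega$, $\delta$ and $|\cS|-2\pi$ are $O(\kappa)$. Finally $|\cS|^2\ge4\pi^2+4\mathsf a^2$, and $\sigma-\delta-C\kappa\le q_0\le\sigma+2g\delta/q_0$. This proves \eqref{eq:flat}.
\end{proof}

\subsection{Absence of return far from the fold}

\begin{proposition}\label{prop:far}
Let $g,H>0$. For large $d$, the roots are not joined if $\sigma_1+2\le\mu<d$.
\end{proposition}

\begin{proof}
Consider a wave with $\sigma\le\sigma_1+1$ and $\|\zeta\|\le2e^{-d/2}$. Since $W-\ell J=\mu-\sigma\ge1$, the operator $W+J\cU'(0)$ has a uniformly bounded inverse on $X$. By \eqref{eq:I} and \eqref{eq:apriori},
\[
\|\zeta\|\le C\big(d\|\zeta\|^2+e^{-d}(\omega+\kappa)\big),\qquad\text{and hence}\qquad \|\zeta\|\le Ce^{-d}\omega\le Ce^{-d}.
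\]
If $\sigma\ge\sigma_1$, then \eqref{eq:flat} gives $\|\zeta\|\le Cde^{-2d}\|\zeta\|$. Thus $\zeta=0$ and $\mathsf a=0$, and the wave is laminar.

Consequently both inequalities are strict on the closed subset of $\cN$ defined by $\sigma\le\sigma_1+\frac12$ and $\|\zeta\|\le e^{-d/2}$. This subset is therefore also open in $\cN$. By \eqref{eq:disp}, $\fm(\sigma_1)<\mu$ and $\fm(\sigma_1+1)<\mu$, so that $\sigma_-<\sigma_1$ and $\sigma_+>\sigma_1+1$. The subset thus contains exactly one root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(ii)]
For $\beta\ge0$ this is Proposition~\ref{prop:far}. Let $\beta<0$. It remains to treat $\mu^\ast+C\eps\le\mu\le\mu_1:=\sigma_1+2$. We use Section~4 with this $\mu_1$ and with $T$ so small that all surfaces are graphs. Put $\sigma_2=\mu_1+1$.

\step{Step 1. The waves connected to the larger root.}
By \eqref{eq:Mt} there is a fixed $r_0$ such that $\partial_t\cM\le-t$ for $t\ge0$ and $r\ge r_0$. By \eqref{eq:M0} we can choose $C$ so that $\cM(0,r_0)<\mu$. Then $r_-<r_0<r_+$. Let
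\[
\Gamma=\{(t,r)\in\cD:\ \cM=\mu,\quad r\ge r_0,\quad \sigma\le\sigma_2\}.
\]
This compact set does not meet $r=r_0$, where $\cM\le\cM(0,r_0)<\mu$. It does not meet $|t|=T$, where $r\le R/T$ and $\cM\le\sigma_0-\frac12T^2+o(1)$. It does not meet $|B|=R$, where $\sigma=\mu+|\beta|R^2+o(1)>\sigma_2$. Nor does it meet $\rho=\rho_1$, where $\sigma=\sigma_2+1+o(1)$. By Lemma~\ref{lem:chart}, $\Gamma$ represents an open and closed subset of $\cN\cap\{\sigma\le\sigma_2\}$. It contains the larger root and not the smaller one.

Hence the set
\[
\mathcal V=\big\{\text{waves in }\cN:\ \sigma\le\sigma_2,\ \ \|\zeta\|\le(R-1)d^{-1/2}\big\}\setminus\Gamma
\]
is closed in $\cN$ and contains only the smaller root. It suffices to show that, for large $d$, both inequalities are strict on $\mathcal V$, for then $\mathcal V$ is open. Suppose that equality occurs along a sequence with $d\to\infty$.

If $\|\zeta\|=(R-1)d^{-1/2}$, then $\|\cG\|=o(\|\zeta\|)$ by \eqref{eq:apriori}. Lemma~\ref{lem:interface} gives $\sigma=\mu+|\beta|(R-1)^2+o(1)>\sigma_2$, a contradiction. So we may assume that $\sigma=\sigma_2$.

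\step{Step 2. Regularity of the surface.}
We claim that $w\to0$ in $X$. By \eqref{eq:apriori} and \eqref{eq:flat}, the harmonic function $\psi+\sigma y+\frac12y^2$ tends to zero uniformly on $\cS$ and on $y=-1$, and hence between them. Moreover $\psi>0$ in this region, $\mathsf a\to0$, and $Q\to\sigma_2^2$.

We use De Silva's flatness theorem \cite[Theorem~1.1]{DS}. It provides a universal $\bar\eps>0$ with the following property. Let $u\ge0$ satisfy $\Delta u=F$ in $\{u>0\}$ and $|\nabla u|=G$ on the free boundary, in the unit ball. Suppose that $0$ is a free boundary point, $G(0)=1$, the supremum of $|F|$ and a H\"older seminorm of $G$ are at most $\bar\eps$, and $(x_2-\bar\eps)^+\le u\le(x_2+\bar\eps)^+$. Then in the half ball the free boundary is a graph with a universal H\"older bound on its slope.

Extend $\psi$ by zero and take $G$ proportional to $\sqrt{Q-2gy}$. After rescaling, the hypotheses hold for large $d$ in every ball of a small fixed radius centred on $\cS$. The partial hodograph transform and Schauder estimates, as in the proof of \cite[Proposition~6.15]{FMW}, then bound the surfaces in $C^5$. Since $\mathsf a\to0$, interpolation and the Kellogg--Warschawski theorem prove the claim.

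\step{Step 3. Identification of the wave.}
At the laminar flow with $\sigma=\sigma_2$, the multipliers $n\sigma^2-\sigma-g$ and $W-J\ell_n$ are bounded away from zero, while the coupling terms are exponentially small. The linearization is invertible, so this flow is not in $\cN$. Our waves are therefore nonlaminar, and $\zeta\ne0$ by \eqref{eq:flat}.

By Lemma~\ref{lem:trough}, $\|\cG\|\le Ce^{-d}\kappa=o(\|\zeta\|)$, so Lemma~\ref{lem:interface} applies. Equation \eqref{eq:F} gives $f=\eps B(e^{-y}\cos x+o(1))$. Since $w\to0$, we deduce from \eqref{eq:S} and \eqref{eq:lin} that
\[
w=\eps B\Big(\frac{2\sigma_2}{\sigma_2^2-\sigma_2-g}\cos\xi+o(1)\Big),\qquad t=\phi_1=\eps B\Big(\frac1{\cR(\sigma_2)}+o(1)\Big).
\]
Thus $t\to0$, $\rho\to\cR(\sigma_2)\in(0,\rho_1)$, $\nu\to0$ and $|B|<R$. Comparing with \eqref{eq:leg} and \eqref{eq:limit}, we see that $U-U_\infty(p)\to0$. By the uniqueness in Proposition~\ref{prop:ift}, the wave belongs to $\Gamma$. This contradicts the definition of $\mathcal V$.
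\end{proof}

\subsection{Small vorticity jumps}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Here $g,d,H$ are fixed, constants may depend on them, and $R_0=d/2$. Consider nonlaminar waves for which $\|w\|$, $\|\zeta\|_\infty$ and $W$ are at most $2\delta_2$, where $\delta_2$ is small. We claim that
\begin{equation}\label{eq:smallJ}
\|w\|+\|\zeta\|_\infty+W\le CJ .
\end{equation}

The first term on the right of \eqref{eq:F} is $O(J\|\zeta\|_\infty)$ in $X_{\rm in}$. That equation is affine in $f$. Solving it by means of \eqref{eq:lin}, we obtain $f_n=-\sigma w_n/(e^{2nh}-1)$ up to an error $O(\|w\|^2+J\|\zeta\|_\infty)$ in $X_{\rm in}$. Hence \eqref{eq:S} becomes
\[
\big(\sigma^2|D|\coth(h|D|)-\sigma-g\big)w=O\big(\|w\|^2+J\|\zeta\|_\infty\big)\quad\text{in }X'.
\]
By \eqref{eq:fold}, this multiplier is positive for all $n\ge1$ when $\sigma$ is near $d$. For small $\delta_2$ it follows that $\|w\|+\|f\|+\|\cG\|_\infty\le CJ\|\zeta\|_\infty$. In particular $\zeta\ne0$.

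The function $\Delta(u_\zeta-u_0)$ is bounded by $1$ and supported in $|y+d|\le\|\zeta\|_\infty$. By the maximum principle $|u_\zeta-u_0|\le C\|\zeta\|_\infty$. Since $u_0$ is Lipschitz, $\|\cU(\zeta)\|_\infty\le C\|\zeta\|_\infty$. By \eqref{eq:I}, the oscillation of $W\zeta-\frac12\zeta^2$ is at most $CJ\|\zeta\|_\infty$. Now $\zeta$ takes the values $0$, $\zeta_\ast/2$ and $\zeta_\ast$, where $|\zeta_\ast|=\|\zeta\|_\infty$. Hence $|W-\frac12\zeta_\ast|+|W-\frac14\zeta_\ast|\le CJ$, and \eqref{eq:smallJ} follows.

For $CJ<\delta_2$, the subset of $\cN$ on which $\|w\|$, $\|\zeta\|_\infty$ and $W$ are at most $\delta_2$ is therefore both closed and open. As $J\to0$, that is, as $\mu\to d=\fm(d)$, we have $\sigma_+\to d$, whereas $\sigma_-$ stays below the minimum point of $\fm$. If $\delta_2$ and then $J$ are small, the subset contains the larger root and not the smaller one.
\end{proof}

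\section{Exact thresholds for weak gravity}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $T$ from Lemma~\ref{lem:crapper}, and apply Section~4 with $\mu_1=\sigma_1+\Sigma(T)+\ell M+2$. By Proposition~\ref{prop:far}, it suffices to consider $\mu\le\mu_1$. By symmetry we may assume that $t\ge0$.

\step{Step 1. Loss of the graph property and of embeddedness.}
For the explicit family and $0<\xi<\pi$,
\[
|\arg Z'|=2\arctan\frac{2A\sin\xi}{1-A^2},\qquad \operatorname{Re}Z=\xi+\frac{4A\sin\xi}{1-2A\cos\xi+A^2}.
\]
Both expressions have positive derivative with respect to $A$. The first reaches $\pi/2$ at $A_{\rm g}=\sqrt2-1$. The second reaches $\pi$ at $A_{\rm e}=0.45467\ldots<0.48$; see \cite{C,HW2}. Moreover $Z'>0$ at $\xi=0,\pi$. On $(0,\pi)$ we have $\operatorname{Re}Z>0$ and $v'<0$, and $v''(0)<0<v''(\pi)$.

For small $g$ and large $d$, these last properties hold for all solutions parametrized by $\cD$ with $t\ge0$. A surface which is monotone over half a period meets its mirror images only on the lines of symmetry. Hence a surface with $t>0$ fails to be embedded exactly when $\operatorname{Re}Z\ge\pi$ somewhere in $(0,\pi)$. It fails to be a graph exactly when $|\arg Z'|\ge\pi/2$ somewhere.

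Let $\mathcal B_{\rm e}$ and $\mathcal B_{\rm g}$ be the sets of points of $\cD\cap\{t\ge0\}$ at which these failures occur. They are compact, and they contain $\cD\cap\{t=T\}$. A failure can occur only for $t$ bounded away from $0$ and $\xi$ bounded away from $0$ and $\pi$. There $\rho=o(1)$ and $r$ is bounded. By Proposition~\ref{prop:ift} and Lemma~\ref{lem:crapper}, $\partial_tw$ at fixed $r$ is then uniformly close to its value for the explicit family. Thus $|\arg Z'|$ and $\operatorname{Re}Z$ are strictly increasing in $t$ at every point of failure. Consequently, for $j\in\{{\rm e},{\rm g}\}$,
\begin{equation}\label{eq:up}
(t,r)\in\mathcal B_j,\quad t'\ge t,\quad (t',r)\in\cD\qquad\Longrightarrow\qquad(t',r)\in\mathcal B_j .
\end{equation}

\step{Step 2. The thresholds.}
Put $\mu_j=\min_{\mathcal B_j}\cM$, and let $\Omega_2^j$ be the corresponding vorticity. Let $t_j$ be the amplitude at which the failure first occurs on the one-layer branch with the given $g$. On $\mathcal B_j$ we have $t\ge t_j-o(1)$, and $\mathcal B_j$ contains a point $(t_j+o(1),\eps^{1/2})$. By \eqref{eq:M}, $\mu_j\to\Sigma(t_j)$ as $d\to\infty$. In particular $\mu^\ast<\mu_{\rm g}<\mu_{\rm e}<\mu_1$ for large $d$, and
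\[
\frac{\Omega_2^\ast-\Omega_2^j}{1+K}=\mu_j-\mu^\ast\longrightarrow\Sigma(t_j)-\sigma_0 .
\]
As $g\to0$, this limit tends to $q_A(2q_A-1)-1=(6A^2+2A^4)/(1-A^2)^2$ at $A=A_j$. For $A=\sqrt2-1$ we have $q_A=\sqrt2$, and the value is $3-\sqrt2$.

\step{Step 3. The return criterion.}
Let $\mu^\ast<\mu<\mu_j$. By \eqref{eq:mono} and the definition of $\mu_j$, we have $\cM>\mu$ on all of $\partial\cD$. As in the proof of Theorem~\ref{thm:large}, the level set $\cM=\mu$ is a closed curve through the roots. It avoids $\mathcal B_j$, so it is a loop, and for $j={\rm g}$ it is a loop of graph waves.

Let $\mu\ge\mu_j$, and let $(t_0,r_0)\in\mathcal B_j$ be a point where $\cM=\mu_j$. Since $\cM(0,r_0)<\mu_j\le\mu$, we have $r_-<r_0<r_+$. By \eqref{eq:mono}, any point of the level set on the line $r=r_0$ has $|t|\ge t_0$. By \eqref{eq:up}, the corresponding surface is not embedded, or not a graph, respectively.

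Consider the points of the level set with $r<r_0$ whose surfaces are embedded, or are graphs. By Lemma~\ref{lem:chart}, they represent an open subset of $\cN$, or of the set of graph waves in $\cN$. This subset is also closed. Indeed, the level set is compact, and a limit point whose surface has the same property cannot lie on $r=r_0$ or on $|t|=T$. The subset contains only the smaller root. This proves (i) and (ii).

If $\mu_{\rm g}<\mu<\mu_{\rm e}$, apply this with $j={\rm g}$. The point of the loop on $r=r_0$ with positive $t$ has $t>t_0$. By Step~1, $|\arg Z'|>\pi/2$ somewhere, which proves (iii).

Finally, let $\mu_{\rm g}\le\mu\le\mu_1$. Follow the graph $t=t_\mu(r)$ from $r_-$ or from $r_+$ towards $r_0$. By \eqref{eq:mono} it continues until it meets $\mathcal B_{\rm g}$, which happens at the latest when $r=r_0$. At the first such point $\max|\arg Z'|=\pi/2$. The surface there is still embedded, because $t=t_{\rm g}+o(1)<t_{\rm e}$. It therefore belongs to a wave with a vertical tangent, for which $N>0$ and $\psi_y>0$ on $\cI$. This proves (iv).
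\end{proof}

\end{document}
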